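\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\T{\mathbf{T}}
\def\A{\mathbf{A}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\sP{\mathsf{P}}
\def\Fr{\mathrm{Fr}}
\def\RG{\mathrm{R}\Gamma}
\def\Sha{\mathrm{III}}
\def\oL{\overline{\Lambda}}
\def\oT{\overline{\T}}

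\title{\textbf{On the weak vanishing conjecture and the weak main conjecture of Mazur and Tate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract.}
Let $E$ be an elliptic curve over $\Q$. Mazur and Tate conjectured in 1987 that the modular elements of $E$ vanish at each character to order at least its multiplicity in the Mordell--Weil group, and that they lie in the Fitting ideals of the dual Selmer groups over real cyclotomic fields. We disprove both conjectures. The first fails for a curve of conductor $1042$ at a cubic character of conductor $7$. The second fails for every $E$ and at every prime $p$, even if the modular elements are multiplied by a fixed nonzero integer. For odd $p$ with surjective Galois representation and no local $p$-torsion above $p$, we prove a corrected statement with explicit local factors. Under the Iwasawa main conjecture and mild conditions at the bad primes, it determines the Fitting ideal exactly.
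}

\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve with conductor $N$ and newform $f=\sum a_nq^n$. In \cite{MT}, Mazur and Tate attached to $E$ a family of group ring elements analogous to Stickelberger elements. They predicted that these bound the Mordell--Weil and Selmer groups of $E$ over real cyclotomic fields. The two predictions are known as the weak vanishing conjecture and the weak main conjecture. We show that both are false, and we prove a replacement that accounts for the failure by local factors.

We first recall the conjectures. Let $\Omega$ be the least positive real period of a N\'eron differential $\omega$. For $r\in\Q/\Z$ and $M\ge3$, put
\[
[r]=\frac{1}{\Omega}\operatorname{Re}\Bigl(2\pi\int_0^\infty f(r+it)\,dt\Bigr)\in\Q,
\qquad
\theta_M=\sum_{a\in G_M}\Bigl[\frac aM\Bigr]\sigma_a\in\Q[G_M],
\]
where $G_M=(\Z/M)^\times/\{\pm1\}=\Gal(\Q(\mu_M)^+/\Q)$. Thus $[0]=L(E,1)/\Omega$. The other customary choices of period change $\theta_M$ by a power of $2$, which will not matter.

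For an abelian field $K$, let $X_p(K)$ be the Pontryagin dual of $\Sel_{p^\infty}(E/K)$, with the Galois action $(gx)(s)=x(gs)$. The contragredient action replaces the Fitting ideal by its image under $g\mapsto g^{-1}$. All our counterexamples hold for both conventions.

Let $\mathcal R\subset\Q$ be a subring containing the coefficients of $\theta_M$, and let $K=\Q(\mu_M)^+$.
\begin{itemize}
\item \emph{Weak vanishing conjecture} \cite[Conjecture 1]{MT}. Let $\chi$ be a character of $G_M$, let $I_\chi$ be the kernel of $\chi$ on $\mathcal R[G_M]$, and let $r_\chi$ be the multiplicity of $\chi$ in $E(K)\otimes\C$. Then $\theta_M\in I_\chi^{r_\chi}$.
\item \emph{Weak main conjecture} \cite[Conjecture 3]{MT}. For each prime $p\notin\mathcal R^\times$, we have $\theta_M\in\Fitt_{\Z_p[G_M]}X_p(K)$.
\end{itemize}
The second statement is the usual prime by prime form \cite[Conjecture 1.7]{Kt1}. The original assumes that the Tate--Shafarevich group is finite and assembles the $X_p(K)$ into one module.

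\begin{theorem}\label{t:cubic}
Let $E$ be the curve $y^2+xy+y=x^3+x^2-x+1$, of conductor $1042$. Let $\sigma$ generate $G_7$ and let $\chi$ be a cubic character of $G_7$. Then
\[
\theta_7=-\tfrac12(1+\sigma+\sigma^2),\qquad r_\chi\ge2.
\]
If $3\notin\mathcal R^\times$, then $\theta_7\notin I_\chi^2$ and $\theta_7\notin\Fitt X_3(\Q(\mu_7)^+)$. In particular, both conjectures are false.
\end{theorem}

This curve is semistable, has all Tamagawa numbers equal to $1$, and has no $3$-torsion over $\Q(\mu_7)^+$. For the weak main conjecture, the failure is universal and unbounded.

\begin{theorem}\label{t:all}
Let $E/\Q$ be any elliptic curve, $p$ any prime, and $c$ any nonzero integer. There are infinitely many $M$ prime to $pN$ such that
\[
c\,\theta_M\notin\Fitt_{\Z_p[G_M]}X_p(\Q(\mu_M)^+).
\]
\end{theorem}

The symbols $[r]$ have bounded denominators. So the weak main conjecture fails for every $E$, and inverting finitely many primes does not repair it.

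We now describe the corrected statement. Fix an odd prime $p$ and write $T=T_pE$. Fix a subfield $K\subset\Q(\mu_M)^+$ with $p\nmid[\Q(\mu_M):K]$, for example $\Q(\mu_M)^+$ itself. Put $R=\Z_p[\Gal(K/\Q)]$, and assume:
\begin{itemize}
\item[(H1)] The representation $G_\Q\to\operatorname{Aut}(T)$ is surjective.
\item[(H2)] $E(K\otimes\Q_p)[p]=0$.
\end{itemize}
Let $S$ be the set of primes dividing $pNM$. For $r\in M^{-1}\Z/\Z$, let
\[
\theta(r)=\sum_{a\in(\Z/M)^\times}[ar]\,\sigma_a\in R[1/p].
\]
Then $\theta(1/M)$ is the image of $2\theta_M$, and the remaining $\theta(r)$ are, up to group elements, inflated from lower levels. Define $\theta^\flat(r)$ in the same way, after deleting from $f$ the terms $a_nq^n$ with $n$ divisible by a prime of $S\setminus\{p\}$. Let $\cS$ and $\cS^\flat$ be the $R$-modules spanned by the $\theta(r)$ and by the $\theta^\flat(r)$.

For a prime $\ell$, put
\[
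\sP_\ell(X)=1-a_\ell\ell^{-1}X+\varepsilon_\ell\ell^{-1}X^2,
\]
where $\varepsilon_\ell=0$ if $\ell\mid N$ and $\varepsilon_\ell=1$ otherwise. Let $\sigma_\ell\in(\Z/M)^\times$ be congruent to $\ell$ modulo the prime-to-$\ell$ part of $M$, and to $1$ modulo the $\ell$-part. For $\ell\in S\setminus\{p\}$ define:
\begin{itemize}
\item $P_\ell=\sP_\ell(\sigma_\ell^{-1})$, a non-zerodivisor of $R$;
\item $\nu_\ell\in R$, the image of the sum of the elements of the inertia group at $\ell$ in $(\Z/M)^\times$;
\item $J_\ell=R$ if $\ell\mid N$. If $\ell\nmid N$, then $J_\ell$ is generated by $\nu_\ell$ and the matrix entries of $\Fr_\ell\otimes\sigma_\ell-1$ on $T\otimes R$, where $\Fr_\ell$ is an arithmetic Frobenius.
\end{itemize}

\begin{theorem}\label{t:fitt}
Assume \textup{(H1)} and \textup{(H2)}. With products taken over $\ell\in S\setminus\{p\}$, we have
\begin{align}
\cS&=\cS^\flat\prod_\ell\Bigl(R+\frac{\nu_\ell}{P_\ell}R\Bigr),\label{e:S}\\
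\Fitt_RX_p(K)&\supset\cS^\flat\prod_\ell\Bigl(R+\frac{\nu_\ell}{P_\ell}J_\ell\Bigr).\label{e:F}
\end{align}
Equality holds in \eqref{e:F} under the following further hypothesis.
\begin{itemize}
\item[\textup{(H3)}] No prime of additive reduction ramifies in $K$, the Tamagawa numbers of $E/K$ are prime to $p$, and the main conjecture for $(E,\chi)$ holds for each character $\chi$ of $\Gal(K/\Q)$ of order prime to $p$.
\end{itemize}
\end{theorem}

The main conjecture meant here is Kato's non-equivariant one, recalled in \S\ref{s:kato}. The inclusion \eqref{e:F} does not depend on it.

\subsection{Consequences}

Call a prime $\ell\nmid pN$ \emph{exceptional} if $\Fr_\ell$ acts on $E[p]$ as $\pm1$.

\begin{corollary}\label{c:weak}
Assume \textup{(H1)} and \textup{(H2)}. Then $\theta_M\prod_\ell J_\ell\subset\Fitt_RX_p(K)$. If no exceptional prime divides $M$, then $\cS\subset\Fitt_RX_p(K)$, with equality under \textup{(H3)}. In that case, for $K=\Q(\mu_M)^+$, the $p$-parts of both conjectures of Mazur and Tate hold.
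\end{corollary}

Next let $\Q_n$ be the $n$th layer of the cyclotomic $\Z_p$-extension. Let $\vartheta_n$ be the image of $\theta_{p^{n+1}}$ in $\Q_p[\Gal(\Q_n/\Q)]$, and let $\nu$ be the norm map from level $n-1$ to level $n$. Kurihara's strong main conjecture (\cite[Conjecture 0.3]{Ku}, \cite[Conjecture 1.6]{KK}) is the equality in the next result.

\begin{corollary}\label{c:strong}
Let $p$ be an odd prime of good reduction that satisfies \textup{(H1)} and divides no Tamagawa number of $E$. Suppose that $E(\Q_p)[p]=0$ and that the main conjecture for $(E,1)$ holds. Then
\[
\Fitt X_p(\Q_n)=(\vartheta_n,\nu\vartheta_{n-1})\qquad\text{for all }n\ge1.
\]
\end{corollary}

Neither the condition on exceptional primes nor the condition on local torsion can be omitted.

\begin{prop}\label{p:small}
Let $p$ be an odd prime such that $E(\Q)[p]=0$ and $[0]$ is a $p$-adic unit. Then $\theta_M\notin\Fitt X_p(\Q(\mu_M)^+)$ in each of the following cases:
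\begin{enumerate}
\item $M=\ell$ is a prime with $\ell\nmid pN$, $E[p]\subset E(\Q_\ell)$ and $\ell\not\equiv1\pmod{p^2}$.
\item $M=p^2$, with $p\nmid N$ and $E(\Q_p)[p]\ne0$.
\end{enumerate}
\end{prop}

The first case occurs for $y^2=x^3-x$ with $p=3$ and $\ell=61$. The second occurs for $y^2+xy+y=x^3-5x+3$ with $p=3$. So the weak main conjecture already fails over $\Q_1=\Q(\mu_9)^+$.

\subsection{Prior work and remaining cases}

Over the fields $\Q_n$, the conjectures were studied by Kurihara \cite{Ku}, by Kim and Kurihara \cite{KK}, and, up to a constant, by Emerton, Pollack and Weston \cite{EPW}. The paper \cite{KK} assumes $a_p\not\equiv1\pmod p$ throughout. At supersingular primes it obtains the equality of Corollary~\ref{c:strong} from the main conjecture when $a_p=0$ and a certain error term vanishes. Corollary~\ref{c:strong} needs neither condition. Ota \cite{Ota} proved many cases of the weak vanishing conjecture at the trivial character, where our examples say nothing.

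The closest earlier result for general $M$ is due to Kataoka \cite[Theorem 1.8]{Kt1}; see also \cite{Kt2}. He deduces the weak main conjecture from a divisibility in an equivariant main conjecture. He requires $M$ to be prime to $N$, and $p$ to be a good prime that is either non-anomalous ordinary or has $a_p=0$. He also imposes a condition $(\star)$, which is essentially the absence of exceptional primes. Our examples show that such a condition is needed for the conjecture itself, and Theorem~\ref{t:fitt} describes what happens without it.

The preprint \cite{BH} of Bullach and Honnor asserts the weak main conjecture for all real abelian fields when $p>3$ is a good prime satisfying (H1). This is part (b) of their first main theorem. Theorem~\ref{t:all}, applied for instance to $X_0(11)$ and $p=7$, shows that this assertion requires an additional hypothesis. Our examples do not contradict their results on augmentation ideals and leading terms.

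The counterexamples rest on the growth of Selmer groups at ramified primes, which is well known; see for example \cite{Ma}. The new point is its comparison with the Hecke relation. At a suitable prime $\ell$ the Selmer group gains two factors of $p$, while $\theta_M$ gains only one.

We do not prove a corrected statement when $p=2$, or when (H1) or (H2) fails. The equalities in Theorem~\ref{t:fitt} and its corollaries depend on the main conjecture. For $\chi=1$ this is known under (H1) at all good ordinary $p\ge5$ \cite{BCS}.

\subsection{Euler systems and determinants}

The counterexamples are proved in \S\ref{s:counter}, which is independent of the later sections. The proof of Theorem~\ref{t:fitt} has three steps.

Over the cyclotomic tower, Kato's class $z$ is a multiple $u\kappa$ of a class $\kappa$ built from the minors of a matrix that computes Galois cohomology. In \S\ref{s:int} we prove that the ratio $u$ is integral. For $p>3$, divisibilities of this kind are due to Kataoka \cite{Kt2} and to Bullach and Burns \cite{BB}. We give a direct proof that includes $p=3$. It combines Kolyvagin's auxiliary primes (see \cite{Ru}) with a limit argument of Taylor--Wiles type. We also use two devices found in \cite{BBDS} and \cite{DKS}. One compares two norm compatible families through their ratio, after enlarging the field so that the Euler factors are non-zerodivisors. The other tests on characters whether that ratio is a unit.

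In \S\ref{s:fitt} we express the Fitting ideal in terms of $\kappa$. This is where the ideals $J_\ell$ appear. In \S\ref{s:local} we express $\cS$ and $\cS^\flat$ in terms of $z$. This last step follows the method of local points due to Kurihara \cite{Ku}, Kobayashi \cite{Ko} and Otsuki \cite{Ot}, which is also used in \cite{Kt1} and \cite{BH}.

\section{Counterexamples}\label{s:counter}

For $\ell\nmid N$, the Hecke relation reads
\begin{equation}\label{e:hecke}
a_\ell[r]=[\ell r]+\sum_{j=0}^{\ell-1}\Bigl[\frac{r+j}{\ell}\Bigr].
\end{equation}
Let $\aug$ denote the augmentation. For odd $\ell\nmid N$, we deduce
\begin{equation}\label{e:aug}
\aug\theta_\ell=\tfrac12(a_\ell-2)[0],\qquad
\aug\theta_{\ell^2}=\tfrac12\bigl((a_\ell-1)^2-\ell\bigr)[0].
\end{equation}
For $\ell\nmid MN$ and a character $\chi$ of $G_M$, we likewise obtain
\begin{equation}\label{e:norm}
\chi(\theta_{M\ell})=\bigl(a_\ell-\chi(\ell)-\chi(\ell)^{-1}\bigr)\chi(\theta_M).
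\end{equation}
If $\chi$ is primitive, then $\chi(\theta_M)$ is a nonzero multiple of $L(E,\chi^{-1},1)$.

\subsection{A cubic character}

\begin{proof}[Proof of Theorem~\ref{t:cubic}]
The curve has discriminant $-1042=-2\cdot521$ and $c_4=49$, so it is semistable. Counting points gives
\[
(a_2,a_3,a_5,a_7,a_{11},a_{13},a_{17},a_{19})=(1,2,4,-1,-5,-4,4,2).
\]
In particular $\#E(\F_5)=2$ and $\#E(\F_7)=9$.

We first check that $[0]=1$. A semistable curve with a rational isogeny of prime degree $p$ has $p\mid\#E(\F_\ell)$ for all $\ell\nmid pN$ \cite[\S5.4]{Se}. Hence $E$ is alone in its isogeny class, and its Manin constant is $1$ by \cite{Ce}. The cusps $1/3$ and $2/3$ are equivalent to $0$, so $[1/3]-[0]$ and $[2/3]-[0]$ lie in $\frac12\Z$. By \eqref{e:hecke} with $\ell=3$, we get $4[0]\in\Z$.

The reduction is split at $2$ and nonsplit at $521$. So the root number is $+1$, and
\[
L(E,1)=2\sum_{n\ge1}\frac{a_n}{n}e^{-2\pi n/\sqrt{1042}}.
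\]
The first twenty terms contribute $4.205\ldots$. Since $|a_n|\le2n$, the others contribute less than $0.4$ in absolute value. As $\Omega=4.208\ldots$, it follows that $[0]=1$.

Let $K=\Q(\mu_7)^+$. Since $E(\Q)[3]=0$ and $K/\Q$ is cyclic of degree $3$, we have $E(K)[3]=0$. The number $\eta=2\cos(2\pi/7)$ is a root of $x^3+x^2-2x-1$, and
\[
Q_1=(\eta,1),\qquad Q_2=(-\eta,-\eta)
\]
are points of $E(K)$. Their conjugates are the intersections of $E$ with the lines $y=1$ and $y=x$. So both points lie in the kernel $B$ of the trace $E(K)\to E(\Q)$. This is a finitely generated $\Z[\mu_3]$-module, with $\sigma$ acting as a primitive cube root of unity.

The prime $7$ is totally ramified in $K$. Reduction therefore induces a homomorphism
\[
B/(\sigma-1)B\longrightarrow E(\F_7)[3].
\]
Since $\eta$ reduces to $2$, the points $Q_1$ and $Q_2$ reduce to $(2,1)$ and $(5,5)$. These are nonzero and have different $x$-coordinates, so they are independent over $\F_3$. As $B[3]=0$, the rank of $B$ over $\Z[\mu_3]$ is at least $2$. Thus $r_\chi\ge2$.

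Kato proved that $r_\chi=0$ whenever $L(E,\chi,1)\ne0$ \cite[Corollary 14.3]{Ka}. Hence both cubic characters kill $\theta_7$, and $\theta_7$ is a rational multiple of $1+\sigma+\sigma^2$. By \eqref{e:aug} its augmentation is $-3/2$, which gives the stated value.

Finally, $I_\chi$ is generated by $1+\sigma+\sigma^2$, and $I_\chi^2$ by $3(1+\sigma+\sigma^2)$. So $\theta_7\notin I_\chi^2\otimes\Z_3$. The module $X_3(K)$ surjects onto $\Hom(B,\Z_3)$, and hence onto $\Z_3[\mu_3]^2$. Its Fitting ideal therefore lies in $I_\chi^2\otimes\Z_3$.
\end{proof}

\subsection{Ramified primes}

\begin{lemma}\label{l:die}
Let $\ell\nmid N$ and let $L/\Q_\ell$ be finite. Suppose that one of the following holds.
\begin{enumerate}
\item $\ell\ne p$, $E[p^n]\subset E(\Q_\ell)$, and $p^n$ divides the ramification index of $L$.
\item $\ell=p$ is odd, $n=1$, $E(\Q_p)[p]\ne0$, and $L$ contains a ramified cyclic extension of $\Q_p$ of degree $p$.
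\end{enumerate}
Then $H^1(\Q_\ell,E)[p^n]\cong(\Z/p^n)^2$, and this group restricts to zero over $L$.
\end{lemma}

\begin{proof}
The group is dual to $E(\Q_\ell)/p^n$, which is $(\Z/p^n)^2$ in both cases. In case (1), every homomorphism $G_{\Q_\ell}\to E[p^n]$ becomes unramified over $L$. It then lies in the image of the Kummer map.

In case (2), a point of order $p$ over $\Q_p$ cannot lie in the formal group. It therefore splits the connected--\'etale sequence, and $E[p]\cong\Z/p\oplus\mu_p$ over $\Z_p$. The Kummer image over $L$ is the flat cohomology group
\[
H^1_{\mathrm{ur}}(L,\Z/p)\oplus\cO_L^\times/p.
\]
The space $H^1(\Q_p,\Z/p)$ is spanned by an unramified character and the character of the given cyclic extension. So its classes become unramified over $L$. Moreover every element of $\Q_p^\times$ has valuation divisible by $p$ in $L$. Hence all of $H^1(\Q_p,E[p])$ restricts into the Kummer image.
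\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:small}]
In case (1), write $a_\ell-2=(\ell-1)-\#E(\F_\ell)$ and note that $p^2\mid\#E(\F_\ell)$. In case (2), we have $a_p\equiv1\pmod p$. In both cases \eqref{e:aug} gives $\ord_p(\aug\theta_M)=1$.

Let $K=\Q(\mu_M)^+$, and let $\ell$ be the prime dividing $M$. The group $\Sel_{p^\infty}(E/\Q)$ is finite \cite[Theorem 14.2]{Ka}, and $E(\Q)[p]=0$. By global duality, the map
\[
H^1(\Q,E[p^\infty])\longrightarrow\bigoplus_vH^1(\Q_v,E)[p^\infty]
\]
is then surjective. The preimage of $H^1(\Q_\ell,E)[p]$ has order at least $p^2$. Restriction to $K$ is injective, since $K$ has degree prime to $p$ over a cyclic $p$-extension of $\Q$. By Lemma~\ref{l:die}, it carries this preimage into $\Sel_{p^\infty}(E/K)^{G_M}$. Hence
\[
\aug\bigl(\Fitt X_p(K)\bigr)=\Fitt_{\Z_p}\bigl(X_p(K)_{G_M}\bigr)\subset p^2\Z_p.\qedhere
\]
\end{proof}

We verify the two examples given after the proposition. The values of $[0]$ can be found from the tables in \cite{Cr}. For $y^2=x^3-x$ we have $[0]=1/4$. Its Frobenius endomorphism at $61$ is $-5\pm6i\equiv1\pmod3$, so $E[3]\subset E(\Q_{61})$.

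The curve $y^2+xy+y=x^3-5x+3$ has conductor $233$, with $[0]=1/2$ and $\#E(\F_5)=4$. Its $3$-division polynomial is $3x^4+x^3-27x^2+39x-17$. At $x=-1$ this has value $-81$ and derivative $84$, so it has a root $x_0\equiv-1\pmod{27}$ in $\Z_3$. The equation
\[
(2y+x_0+1)^2=4x_0^3+x_0^2-18x_0+13
\]
is soluble in $\Z_3$, because its right side is $1$ modulo $3$. Thus $E(\Q_3)[3]\ne0$.

\subsection{Failure for every curve}

\begin{proof}[Proof of Theorem~\ref{t:all}]
By Rohrlich's theorem \cite{Ro}, there is a primitive even character $\chi$, of conductor $M_0>1$ prime to $pN$, with $L(E,\chi^{-1},1)\ne0$. Put $F=\Q(\mu_{M_0})^+$, $\Delta=G_{M_0}$ and $\cO=\Z_p[\chi]$. For a finite $\Z_p[\Delta]$-module $B$, define
\[
\lambda(B)=\frac{\ord_p\#\Hom_\Delta(\cO,B)}{[\cO:\Z_p]}.
\]
The module $\cO$ has a resolution by finitely generated free $\Z_p[\Delta]$-modules. The long exact Ext sequence therefore gives a constant $C$, depending only on $\chi$ and $p$, such that
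\begin{equation}\label{e:lambda}
|\lambda(B)-\lambda(B')|\le C\ord_p(\#\ker\varphi\cdot\#\coker\varphi)
\end{equation}
for every map $\varphi\colon B\to B'$.

Let $t=\#E(\Q)[p^\infty]$. By \cite{Se}, or by the theory of complex multiplication, the image of $G_{\Q(\mu_{M_0})}$ in $\operatorname{Aut}(T_pE)$ contains an open group of scalars. Fix $n>1+C\ord_pt$ such that it contains $1+p^n$. By Chebotarev's theorem, infinitely many primes $\ell\nmid pN$ satisfy
\[
\ell\equiv1\pmod{M_0},\qquad \Fr_\ell=1+p^n\ \text{ on }E[p^{2n}].
\]
For these primes, $E[p^n]\subset E(\Q_\ell)$, $p^n\mid\ell-1$, and $a_\ell-2\equiv2p^n\pmod{p^{2n}}$. Choose $k$ of them, and put $M=M_0\ell_1\cdots\ell_k$ and $K=\Q(\mu_M)^+$. By \eqref{e:norm},
\begin{equation}\label{e:upper}
\ord_p\chi(c\,\theta_M)\le k(n+1)+\ord_p\chi(c\,\theta_{M_0}).
\end{equation}

Let $V\subset H^1(F,E[p^n])$ consist of the classes that satisfy the Kummer condition at all places not dividing $\ell_1\cdots\ell_k$. The $\ell_i$ split completely in $F$, so localization gives a map
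\[
V\longrightarrow\bigoplus_{v\mid\ell_1\cdots\ell_k}H^1(F_v,E)[p^n]\cong(\Z/p^n)[\Delta]^{2k}.
\]
Its kernel is $\Sel_{p^n}(E/F)$. By Poitou--Tate duality, its cokernel embeds in the dual of that group. Thus \eqref{e:lambda} gives $\lambda(V)\ge2kn-C'$, where $C'$ is independent of $k$ and of the $\ell_i$.

By Lemma~\ref{l:die}, the image $V'$ of $V$ in $H^1(K,E[p^\infty])$ lies in the Selmer group. Since $M$ is prime to $pN$, we have $K\cap\Q(E[p^\infty])=\Q$, and so $E(K)[p^\infty]=E(\Q)[p^\infty]$. The group $\Gal(K/F)$ has $k$ generators. By inflation and restriction, the kernel of $V\to V'$ has order at most $t^{k+1}$. Hence
\[
\lambda(V')\ge2kn-C(k+1)\ord_pt-C'.
\]

Now $X_p(K)\otimes_{\Z_p[G_M],\chi}\cO$ surjects onto the dual of $\Hom_\Delta(\cO,V')$. So every element of $\chi(\Fitt X_p(K))$ has valuation at least $\lambda(V')$. For large $k$ this exceeds the bound \eqref{e:upper}, by the choice of $n$. For the contragredient action, let $\Delta$ act on $\cO$ through $\chi^{-1}$ in the definition of $\lambda$.
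\end{proof}

\section{Kato's classes and determinants}\label{s:kato}

For the rest of the paper, $p$ is odd and (H1) and (H2) hold. Write $M=mp^n$ with $p\nmid m$, and put
\[
F_\infty=\Q(\mu_{mp^\infty}),\qquad \cG=\Gal(F_\infty/\Q)=\Delta\times H\times\Gamma.
\]
Here $\Delta$ has order prime to $p$, $H$ is the $p$-part of $(\Z/m)^\times$, and $\Gamma=1+p\Z_p$ has topological generator $\gamma$. Let $\Lambda$ be the direct factor of $\Z_p[[\cG]]$ cut out by the characters $\chi$ of $\Delta$ that factor through $\Gal(K/\Q)$. It surjects onto $R$, and its local factors are the rings $\cO[H][[\Gamma]]$ with $\cO=\Z_p[\chi]$.

For a finite set $Q$ of primes outside $S$, put $\Lambda_Q=\Lambda[\prod_{q\in Q}C_q]$, where $C_q$ is the maximal $p$-quotient of $(\Z/q)^\times$. For a quotient $A$ of $\Lambda_Q$, let $G_\Q$ act on $T\otimes A$ diagonally, through the inverse of the tautological character on $A$. Put $\T=T\otimes\Lambda$. For $q\in Q$, put $P_q=\sP_q(\sigma_q^{-1})\in\Lambda_Q$, where the Frobenius $\sigma_q$ is taken with trivial component in $C_q$. Let $\Pi_S$ be the Galois group of the maximal extension $\Q_S/\Q$ unramified outside $S$ and $\infty$.

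We use the standard perfectness, base change and duality theorems for Galois cohomology \cite{Ne}. The residual representations have no invariants, by (H1). Together with the global Euler characteristic formula, this shows that $\RG(\Pi_S,\T)$ is represented by a complex
\[
\Lambda^{d+1}\xrightarrow{\ D\ }\Lambda^d
\]
in degrees $1$ and $2$. The same holds over $\Lambda_Q$, with $S\cup Q$ in place of $S$.

For any $d\times(d+1)$ matrix $D$, let $\kappa(D)\in\ker D$ be its vector of signed maximal minors. Thus $\varphi(\kappa(D))$ is the determinant obtained by adjoining the linear form $\varphi$ to the rows of $D$. For the matrix above we obtain a class $\kappa\in H^1(\Pi_S,\T)$, well defined up to $\Lambda^\times$.

The cone of $\RG(\Pi_S,\T)\to\RG(\Pi_{S\cup Q},\T)$ is the sum over $q\in Q$ of the complexes $1-\Fr_q\colon\T(-1)\to\T(-1)$, in degrees $1$ and $2$. Computing with a block triangular matrix, we find
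\begin{equation}\label{e:kappaQ}
\kappa_{S\cup Q}=(\text{unit})\cdot\prod_{q\in Q}P_q\cdot\kappa\quad\text{in }H^1(\Pi_{S\cup Q},\T).
\end{equation}

Fix an integer $b>1$ with $b\equiv1\pmod{6pNM}$, and put $\delta=(b-\sigma_b)^2$. As $\sigma_b$ is a nontrivial element of $\Gamma$, the element $\delta$ is a non-zerodivisor modulo $p$. Its image in $R$ is also a non-zerodivisor.

\begin{theorem}[Kato]\label{t:kato}
For the sets $Q$ of primes not dividing $pNMb$, there are classes $z'_Q\in H^1(\Pi_{S\cup Q},T\otimes\Lambda_Q)$ with the following properties. Put $z'=z'_\emptyset$ and $z=\delta^{-1}z'$.
\begin{enumerate}
\item For $q\in Q$, the image of $z'_Q$ over $\Lambda_{Q\setminus\{q\}}$ is $P_q\,z'_{Q\setminus\{q\}}$.
\item The image $z_K$ of $z$ in $H^1(K,T)\otimes\Q$ has dual exponential $x_K\omega$ at $p$, where $x_K\in K$ satisfies
\[
\sum_{\sigma\in\Gal(K/\Q)}\psi(\sigma)\,\sigma(x_K)=\frac{L_S(E,\psi,1)}{\Omega}
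\]
for every character $\psi$ of $\Gal(K/\Q)$.
\item Fix a local factor of $\Lambda$ and a character $\psi$ of $H$, and extend scalars to the principal ideal domain $\cO[\psi][[\Gamma]][1/p]$. Then $H^2(\Pi_S,\T)$ becomes torsion, $z$ becomes a nonzero element of $H^1(\Pi_S,\T)$, and the characteristic ideal of $H^2$ divides that of $H^1/(z)$.
\end{enumerate}
\end{theorem}

We indicate how this is extracted from \cite{Ka}. For (1) and (2), take the classes (8.1.3) with $c=d=b$ and $\xi\in\mathrm{SL}_2(\Z)$, and apply Proposition 8.12 and Theorems 6.6 and 9.7. By Theorem 13.6, one can choose $\xi$ so that its Betti class generates the plus part of Kato's lattice. That lattice is homothetic to $T$ by (H1). After rescaling by a rational number, the classes are therefore integral for $T$ and have period $\Omega$.

Part (3) is Theorems 12.4 and 12.5(3), applied to the newforms attached to the twists of $f$. The local term $H^2(\Q_p,\T)$ in Kato's inequality vanishes by (H2). Kato works with $\{p\}$ in place of $S$. A comparison of dual exponentials shows that $z$ is his class multiplied by a nonzero constant and by the Euler factors at $S\setminus\{p\}$. Passing from $\{p\}$ to $S$ multiplies the characteristic ideal of $H^2$ by the same factors \cite[Proposition 2.4]{GV}.

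Over each ring in (3), the modules $H^1/(\kappa)$ and $H^2$ have the same characteristic ideal, generated by the greatest common divisor of the maximal minors of $D$. Hence $\kappa$ is nonzero at every minimal prime of $\Lambda$, and
\begin{equation}\label{e:u}
z=u\kappa\quad\text{for a unique }u\in\Lambda[1/p].
\end{equation}

\begin{theorem}\label{t:int}
We have $u\in\Lambda$.
\end{theorem}

In particular $z$ is integral. The \emph{main conjecture for $(E,\chi)$} asserts that $H^2$ and $H^1/(z)$ have the same characteristic ideal over $\cO[[\Gamma]]$, that is, for $\psi=1$ and without inverting $p$. For $\chi=1$, this is the component of \cite[Conjecture 12.10]{Ka} belonging to the cyclotomic $\Z_p$-extension of $\Q$. The conjecture says that the image of $u$ in $\cO[[\Gamma]]$ is a unit. Since $\cO[H][[\Gamma]]$ is local, Theorem~\ref{t:int} shows that (H3) implies $u\in\Lambda^\times$.

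\section{Integrality of the ratio}\label{s:int}

This section proves Theorem~\ref{t:int}. Replace $\Lambda$ by one of its local factors, and let $k$ be its residue field. Put
\[
\oL=k[[\Gamma]],\qquad\oT=T\otimes\oL,\qquad\A=\Hom_{\mathrm{cont}}(\oT,\mu_p).
\]
An element of $\Lambda$ with nonzero image in $\oL$ is a non-zerodivisor modulo $p$. By \eqref{e:u}, it suffices to find such an element $\beta$ with $\beta\delta u\in\Lambda$.

Let $s$ be the $\oL$-rank of $H^2(\Pi_S,\oT)$. Then $H^1(\Pi_S,\oT)$ is torsion-free of rank $s+1$. Write $\Sha^i_S$ for the classes in $H^i(\Pi_S,-)$ that are locally trivial at $S$. Each $H^2(\Q_v,\oT)$ is finite, because decomposition groups at finite primes have open image in $\Gamma$. By Poitou--Tate duality, $\Sha^1_S(\A)$ has corank $s$.

\subsection{Choice of Galois elements}

The commutator subgroup of $\mathrm{GL}_2(\Z_p)$ is $\mathrm{SL}_2(\Z_p)$. So by (H1), the group $\Gal(\Q_S/F_\infty)$ acts on $T$ through all of $\mathrm{SL}_2(\Z_p)$. Choose elements $\tau$ and $h$ in this group that act as
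\[
\tau=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
with $h$ topologically generating a pro-$p$ group. Let $L=F_\infty(E[p^\infty])$ and $\mathcal U=\Gal(\Q_S/L)$.

Let $Y$ be $\A$, or $T\otimes A$ for a quotient $A$ of $\Lambda$. For $v\in H^1(\Pi_S,Y)$ and $g\in\tau\mathcal U$, the value $v(g)\in Y/(\tau-1)Y$ is independent of the cocycle chosen. We identify $(T\otimes A)/(\tau-1)$ with $A$.

\begin{lemma}\label{l:choice}
There are $g_1,\dots,g_s\in\tau\mathcal U$ such that:
\begin{enumerate}
\item the map $H^1(\Pi_S,\oT)\to\oL^s$, $v\mapsto(v(g_i))_i$, has rank $s$;
\item only finitely many $w\in\Sha^1_S(\A)$ satisfy $w(g_i)=0$ for all $i$;
\item each $\kappa(g_i)$ is a non-zerodivisor in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
A central element of $\Gal(L/\Q)$ acts on $Y$ as $-1$, so $H^1(L/\Q,Y)=0$. A nonzero class $v$ therefore restricts to a nonzero equivariant homomorphism $\mathcal U\to Y$. Its image is stable under $\mathrm{SL}_2(\Z_p)$. It is not contained in $(\tau-1)Y$, since that submodule meets its translate by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in zero. Thus $v$ induces a nonzero homomorphism $\mathcal U\to Y/(\tau-1)Y$.

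For $g'\in\mathcal U$ we have $v(\tau g')=v(\tau)+v(g')$ in $Y/(\tau-1)Y$. So the set of $g\in\tau\mathcal U$ with $v(g)=0$ is empty or a coset of the kernel of that homomorphism. Its normalized Haar measure is at most $1/p$. The measure is zero if $Y$ is $\Z_p$-torsion-free.

Suppose that $g_1,\dots,g_i$ have been chosen, with $i<s$, so that the common kernels of evaluation have rank $s+1-i$ in $H^1(\Pi_S,\oT)$ and corank $s-i$ in $\Sha^1_S(\A)$. Take a nonzero $v$ in the first kernel, and a nonzero $w$ in the maximal $\oL$-divisible submodule of the second. Since $2/p<1$, there is $g_{i+1}$ at which $v$, $w$, and the images of $\kappa$ modulo the finitely many minimal primes of $\Lambda$ are all nonzero. The rank and the corank each drop by one, and the lemma follows by induction.
\end{proof}

\subsection{Auxiliary primes}

Fix $c\ge1$ and put $e=c(s+2)$. The element $g_ih^{p^c}$ fixes $F_\infty$ and has trace $2+p^c$ on $T$. By Chebotarev's theorem, we can choose distinct primes $q_1,\dots,q_s\nmid pNMb$, with Frobenius elements $\Fr_i\in\Pi_S$ close to $g_ih^{p^c}$, such that
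\[
q_i\equiv1\pmod{mp^e},\qquad a_{q_i}\equiv2+p^c\pmod{p^e},\qquad \Fr_i=\tau\ \text{ on }T/p^c.
\]
Since $h^{p^c}\to1$, we can also arrange that $\Fr_i\to g_i$ as $c\to\infty$. Put $Q=\{q_1,\dots,q_s\}$ and $P_i=P_{q_i}$. Let $1+x_i$ generate $C_{q_i}$. A superscript $0$ will denote the image under $\Lambda_Q\to\Lambda$, $x_i\mapsto0$.

Represent $\RG(\Pi_{S\cup Q},T\otimes\Lambda_Q)$ by a $d\times(d+1)$ matrix $D$, with $d$ minimal. Then $d\le\dim_kH^2(\Pi_S,T\otimes k)+s$, so $d$ is bounded independently of $c$. By local duality,
\[
H^2(\Q_{q_i},T\otimes\Lambda_Q)\cong\Lambda_Q/(x_i,P_i).
\]
Indeed, the module is cyclic because $\Fr_i$ acts residually as $\tau$, and its Fitting ideal over $\Lambda_Q/(x_i)$ is generated by $P_i$. By Poitou--Tate duality, the global $H^2$ surjects onto the sum of these $s$ modules. Choose a basis of $\Lambda_Q^d$ in which this surjection is induced by the last $s$ coordinates. Then the last $s$ rows of $D$ have the form
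\[
x_i\xi_i+P_i\eta_i\qquad(1\le i\le s)
\]
for linear forms $\xi_i$ and $\eta_i$. Let $\alpha$ be the matrix formed by the other rows.

Through $H^1(\Pi_S,\T)\subset\ker D^0$, we regard $\kappa$ and $z'$ as vectors in $\Lambda^{d+1}$. The $P_i^0$ are non-zerodivisors. By \eqref{e:kappaQ}, after rescaling one basis vector we have
\begin{equation}\label{e:k0}
\kappa(\alpha^0;\eta_1^0,\dots,\eta_s^0)=\kappa.
\end{equation}
Put $\Lambda_c=\Lambda/(\gamma^{p^c}-1)$ and $A_c=\Lambda_c/p^c$.

\begin{lemma}\label{l:rows}
Let $A$ be a quotient of $A_c$.
\begin{enumerate}
\item There are units $\epsilon_i\in\Lambda^\times$, independent of $A$, such that $\alpha^0(v)=0$ and $\xi_i^0(v)=\epsilon_i\,v(\Fr_i)$ for all $v\in H^1(\Pi_S,T\otimes A)$.
\item The cokernel of $\alpha^0$ over $A$ is the kernel of
\[
H^2(\Pi_{S\cup Q},T\otimes A)\longrightarrow\bigoplus_iH^2(\Q_{q_i},T\otimes A).
\]
\end{enumerate}
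\end{lemma}

\begin{proof}
The last $s$ rows of $D$ vanish over $A$, which gives (2). For (1), consider the quotient $A[x_i]/(x_i^2)$ of $\Lambda_Q$ in which the other $x_j$ vanish. In this ring $P_i=0$. The associated connecting map
\[
H^1(\Pi_{S\cup Q},T\otimes A)\longrightarrow H^2(\Pi_{S\cup Q},T\otimes A)
\]
therefore sends $v$ to a class whose component at $q_i$ is $\xi_i^0(v)$. On the other hand, this map is, up to sign, the cup product with the character $G_\Q\to C_{q_i}\to\Z/p^c$ that sends $1+x_i$ to $1$. That character is totally ramified at $q_i$, and $q_i\equiv1\pmod{p^c}$. So the local cup product is an isomorphism
\[
(T\otimes A)/(\Fr_i-1)=H^1_{\mathrm{ur}}(\Q_{q_i},T\otimes A)\xrightarrow{\ \sim\ }H^2(\Q_{q_i},T\otimes A).
\]
This isomorphism is compatible with quotients of $A_c$.
\end{proof}

Introduce variables $t=(t_1,\dots,t_s)$, and let $D(t)$ be the matrix over $\Lambda[t]$ with rows $\alpha^0$ and $t_i\xi_i^0-\eta_i^0$. Call a polynomial \emph{multi-affine} if it has degree at most one in each $t_i$.

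\begin{lemma}\label{l:W}
There is a multi-affine $W\in\Lambda[t]^{d+1}$ with $W(0)=(-1)^sz'$ and $D(t)W=0$ over $A_c[t]$.
\end{lemma}

\begin{proof}
Since $p^e$ divides $\#C_{q_i}$, there is a homomorphism
\[
\Lambda_Q\longrightarrow(\Lambda_c/p^e)[t],\qquad x_i\longmapsto p^ct_i.
\]
The image $\sigma$ of $\sigma_{q_i}$ is $1$ modulo $p^c$. Hence $P_i$ maps to
\begin{equation}\label{e:Pi}
(1-\sigma^{-1})^2-p^c\sigma^{-1}\equiv-p^c\pmod{p^{2c}}.
\end{equation}

For $J\subset Q$, regard $z'_J$ as a vector in the kernel of $D$ over $\Lambda_J$. Let $Z_J$ be its image, a polynomial in the $t_i$ with $q_i\in J$. We claim that
\[
Z_J\equiv p^{c|J|}W_J\pmod{p^{c(|J|+1)}},
\]
with $W_J$ multi-affine and $W_J(0)=(-1)^{|J|}z'$. We argue by induction on $|J|$, one monomial at a time. The coefficient of a monomial of degree $j$ is divisible by $p^{cj}$. This proves the claim for the monomials that involve every variable indexed by $J$. The terms that do not involve $t_i$ make up $P_iZ_{J\setminus\{q_i\}}$, evaluated at $t_i=0$, by Theorem~\ref{t:kato}(1). For these the claim follows from \eqref{e:Pi} and the inductive hypothesis.

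Now apply the homomorphism to the equation $Dz'_Q=0$. Divide the rows of $\alpha$ by $p^{cs}$ and the other rows by $p^{c(s+1)}$. As $\Lambda_c$ is $p$-torsion-free and $e=c(s+2)$, we obtain $D(t)W_Q\equiv0\pmod{p^c}$. Take for $W$ a multi-affine lift of $W_Q$ with the stated constant term.
\end{proof}

\subsection{Passage to the limit}

Choose $v_1,\dots,v_s\in H^1(\Pi_S,\oT)$ with $\det(v_j(g_i))\ne0$. For each $c$, regard them as vectors in $\oL^{d+1}$. By compactness, there is a sequence $c\to\infty$ along which $d$ is constant and all of
\[
\alpha^0,\quad\xi_i^0,\quad\eta_i^0,\quad\epsilon_i,\quad v_j,\quad W
\]
converge coefficientwise. Denote the limits by the same letters, omitting the superscript. Let $D(t)$ now be the limit matrix, and put $V(t)=\kappa(D(t))$. This vector is multi-affine. The ideals $(p^c,\gamma^{p^c}-1)$ tend to zero, so \eqref{e:u}, \eqref{e:k0} and Lemmas~\ref{l:rows} and~\ref{l:W} give
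\begin{equation}\label{e:limit}
D(t)W=0,\qquad W(0)=\delta u\,V(0),\qquad\xi_i(V(0))=(-1)^s\epsilon_i\,\kappa(g_i).
\end{equation}

We claim that $W=\delta u\,V$. As $\Lambda$ is reduced, we may check this over the fraction field at a minimal prime. There $\xi_i(V(0))\ne0$ by Lemma~\ref{l:choice}(3). If $s=0$, the claim is part of \eqref{e:limit}. Otherwise $V\ne0$, so $D(t)$ has rank $d$, and $W=U(t)V$ for a rational function $U$. In the identity
\[
t_i\,\xi_i(W)=\eta_i(W),
\]
the right side has degree at most one in $t_i$. So $\xi_i(W)$ is independent of $t_i$, and the same holds for $\xi_i(V)$. Hence $U=\xi_i(W)/\xi_i(V)$ is independent of $t_i$. This is true for each $i$, so $U$ is constant. By \eqref{e:limit}, it equals $\delta u$.

The coefficient of $t_1\cdots t_s$ in $V$ is $\kappa(\alpha;\xi_1,\dots,\xi_s)$. By the claim, its product with $\delta u$ is integral. It remains to show that the matrix $(\alpha;\xi_1,\dots,\xi_s)$ has rank $d$ over $\oL$. One of its maximal minors is then the required element $\beta$.

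Fix $j\ge1$. Let $A=\oL/(\gamma-1)^j$ and $\A_j=\A[(\gamma-1)^j]$. For large $c$ in our sequence, the cokernel of the limit matrix $\alpha$ over $A$ is the group in Lemma~\ref{l:rows}(2). Its order is at most
\[
\#\Sha^2_{S\cup Q}(T\otimes A)\cdot\prod_{v\in S}\#H^2(\Q_v,\oT).
\]
By duality, the first factor is the number of $w\in\Sha^1_S(\A_j)$ with $w(\Fr_i)=0$ for all $i$. For large $c$ we have $w(\Fr_i)=w(g_i)$ on this finite group. Moreover $\Sha^1_S(\A_j)$ injects into $\Sha^1_S(\A)$, because $\A$ has no invariants. By Lemma~\ref{l:choice}(2), the order of the cokernel is bounded independently of $j$. Thus $\alpha$ has rank $d-s$ over $\oL$.

Finally, Lemma~\ref{l:rows}(1) shows that the limit vectors $v_1,\dots,v_s$ lie in $\ker\alpha$, and that $\det(\xi_i(v_j))\ne0$. So $(\alpha;\xi_1,\dots,\xi_s)$ has rank $d$ over $\oL$. This proves Theorem~\ref{t:int}.

\section{Fitting ideals}\label{s:fitt}

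We now descend to $R$, and write $D$, $\kappa$ and $u$ for the images of the objects of \S\ref{s:kato}. Thus $z_K=u\kappa$ in $H^1(K,T)$, with $u\in R$.

Let $T'$ be $T\otimes R$ with $G_\Q$ acting on $R$ through the tautological character, rather than its inverse. By the Weil pairing, $T'=\Hom_R(T\otimes R,R)(1)$. Shapiro's lemma identifies $H^1(\Q_\ell,T')$ with $H^1(K\otimes\Q_\ell,T)$, the action of $\Gal(K/\Q)$ being inverted. The $R$-valued local pairing at $p$ is
\[
\langle v,w\rangle=\sum_{\sigma\in\Gal(K/\Q)}(v,\sigma w)\,\sigma,
\]
where $(\ ,\ )$ is the sum of the Tate pairings at the places above $p$.

By global duality, $\RG_c(\Pi_S,T')$ is represented by the transpose $D^t\colon R^d\to R^{d+1}$, in degrees $1$ and $2$. Its cokernel $Y$ is the Pontryagin dual of $H^1(\Q_S/K,E[p^\infty])$. Let $\partial\colon H^1(\Q_\ell,T')\to Y$ denote the connecting maps, which are dual to localization. For $w\in H^1(\Q_p,T')$ and any lift $\widetilde w\in R^{d+1}$ of $\partial w$, we have
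\begin{equation}\label{e:det}
\det(D^t\mid\widetilde w)=\pm\langle\kappa,w\rangle.
\end{equation}
By local duality, $X_p(K)$ is the quotient of $Y$ by the images of the $p$-completions of $E(K\otimes\Q_\ell)$, for $\ell\in S$.

We work with slightly smaller local groups. At $p$, let $\cE$ be the $p$-completion of the group of points of $E(K\otimes\Q_p)$ that reduce to nonsingular points of the minimal Weierstrass model over $\Z_p$. For $\ell\ne p$, let $T_\ell\subset T$ be the invariants of the inertia group $I_\ell$, and put $\phi_\ell=\Fr_\ell\otimes\sigma_\ell$. Consider the complex
\[
U_\ell=\bigl[\,T_\ell\otimes R\xrightarrow{\ \phi_\ell-1\ }T_\ell\otimes R\,\bigr]
\]
in degrees $0$ and $1$. The determinant of its differential is a unit multiple of $P_\ell$. Multiplication by $\nu_\ell$ maps $T_\ell\otimes R$ into $(T')^{I_\ell}$. Composing with inflation gives a morphism $U_\ell\to\RG(\Q_\ell,T')$. Define
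\[
X_0=Y\Big/\Bigl(\partial\cE+\sum_{\ell\in S\setminus\{p\}}\partial H^1(U_\ell)\Bigr).
\]

\begin{lemma}\label{l:X0}
The module $X_0$ surjects onto $X_p(K)$. Under \textup{(H3)} the two are equal.
\end{lemma}

\begin{proof}
For $\ell\ne p$, the completed group of local points is all of $H^1(K\otimes\Q_\ell,T)$. This gives the surjection.

Assume (H3). For $v\mid\ell$ we then have $T^{I_v}=T_\ell$. Also $\nu_\ell R=R^{I_\ell}$, because $p\nmid[\Q(\mu_M):K]$. So $H^1(U_\ell)$ maps onto the unramified subgroup of $H^1(K\otimes\Q_\ell,T)$. The index of that subgroup is the $p$-part of the product of the Tamagawa numbers above $\ell$, which is $1$. Similarly, $\cE$ is the full completed group of points at $p$, since either $E$ is semistable at $p$ or $K$ is unramified there.
\end{proof}

\begin{prop}\label{p:X0}
With the product taken over $\ell\in S\setminus\{p\}$, we have
\[
\Fitt_RX_0=\langle\kappa,\cE\rangle\prod_\ell\Bigl(R+\frac{\nu_\ell}{P_\ell}J_\ell\Bigr).
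\]
\end{prop}

\begin{proof}
For $w\in\cE$, define $X_w$ like $X_0$, with $Rw$ in place of $\cE$. By (H2), the module $H^1(\Q_p,T')$ is free over $R$. So $\partial$ lifts to a linear map from this module to $R^{d+1}$. At each character of $\Gal(K/\Q)$, any two elements of $\cE$ become proportional. In the resulting presentation of $X_0$, every maximal minor with two columns coming from $\cE$ therefore vanishes. Hence
\[
\Fitt X_0=\sum_{w\in\cE}\Fitt X_w.
\]

Fix $w$, and view it as a morphism $R[-1]\to\RG(\Q_p,T')$. Put $U=R[-1]\oplus\bigoplus_\ell U_\ell$. The cone of $U[-1]\to\RG_c(\Pi_S,T')$ is a complex of free modules
\[
B\colon\qquad B^0\xrightarrow{\ d^0\ }B^0\oplus R^d\oplus R\xrightarrow{\ d^1\ }R^{d+1},\qquad B^0=\bigoplus_\ell T_\ell\otimes R,
\]
with $\coker d^1=X_w$. The first component of $d^0$ is $\pm\bigoplus_\ell(\phi_\ell-1)$. The last two components of $d^1$ form the matrix $(D^t\mid\widetilde w)$, up to signs.

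Let $I$ be a set of $\operatorname{rank}B^0$ basis vectors of the middle term. Let $m_I$ be the corresponding minor of $d^0$, and $m'_I$ the complementary minor of $d^1$. We claim that
\begin{equation}\label{e:BE}
m_I\,m'_{I'}=\pm m_{I'}\,m'_I\qquad\text{for all }I,I'.
\end{equation}
This classical identity (compare \cite{BE}) can be checked at each character. There $d^0$ is injective, since the $P_\ell$ are nonzero. If $d^1$ is not surjective, both sides vanish. If it is, the complex is exact, and $(m_I)$ and $(\pm m'_I)$ are Pl\"ucker coordinates of the same subspace.

Take $I'$ to be a basis of the summand $B^0$. By \eqref{e:det} and \eqref{e:BE},
\begin{equation}\label{e:minors}
\Bigl(\prod_\ell P_\ell\Bigr)\Fitt X_w=\langle\kappa,w\rangle\,\mathfrak a,
\end{equation}
where $\mathfrak a$ is the ideal generated by the maximal minors of $d^0$.

To compute $\mathfrak a$, let $A$ be a finite $R$-module. The kernel of $d^0\otimes A$ is the kernel of
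\[
H^0(U\otimes A)\longrightarrow\bigoplus_{\ell\in S}H^0(\Q_\ell,T'\otimes A)\longrightarrow H^1_c(\Pi_S,T'\otimes A).
\]
The second arrow is injective, since $T'\otimes A$ has no global invariants. The first is multiplication by the $\nu_\ell$, followed by the inclusions $T_\ell\otimes A\subset T\otimes A$. So $d^0\otimes A$ has the same kernel as $\bigoplus_\ell(\phi_\ell-1,\nu_\ell)\otimes A$.

Take $A$ to be the Pontryagin dual of $R/p^j$, and let $j\to\infty$. It follows that $d^0$ and $\bigoplus_\ell(\phi_\ell-1,\nu_\ell)$ have the same row space, and hence the same ideal of maximal minors. The block at $\ell$ contributes $(P_\ell,\nu_\ell J_\ell)$ if $T_\ell$ has rank two. It contributes $(P_\ell,\nu_\ell)$ if the rank is one. If the rank is zero, it contributes $R$, and $P_\ell=1$. Thus $\mathfrak a=\prod_\ell(P_\ell,\nu_\ell J_\ell)$. Summing \eqref{e:minors} over $w$ proves the proposition.
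\end{proof}

\section{Local points}\label{s:local}

Let $F=\Q(\mu_M)$. Write $\Q\{\mu_M\}$ and $\Z_p\{\mu_M\}$ for the group algebras of $\mu_M$, with basis elements $\{\zeta\}$. Let $\ev\colon\Q\{\mu_M\}\to F$ be the evaluation map, and let $\pi_\ell$ be the operator $\{\zeta\}\mapsto\{\zeta^\ell\}$. Its eigenvalues are zero or roots of unity, so $\sP_\ell(\pi_\ell)$ is invertible. Define Galois equivariant maps $\Q\{\mu_M\}\to F$ by
\[
y=\ev\circ\prod_{\ell\in S}\sP_\ell(\pi_\ell)^{-1},\qquad y^\flat=\ev\circ\sP_p(\pi_p)^{-1}.
\]
In $\C$, we have $y\{\zeta\}=\sum_ja_jj^{-1}\zeta^j$, where $j$ runs over the positive integers with all prime factors in $S$. The series converges absolutely. The same formula holds for $y^\flat$, with $j$ running over the powers of $p$.

For $x\in K$, put
\[
\Phi(x)=\sum_{\sigma\in\Gal(K/\Q)}\Tr_{K/\Q}\bigl(x_K\,\sigma(x)\bigr)\,\sigma.
\]
Extend all these maps $\Q_p$-linearly. We have $\Phi(\sigma x)=\sigma^{-1}\Phi(x)$. The definition of the dual exponential gives
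\begin{equation}\label{e:explog}
\langle z_K,w\rangle=\pm\Phi(\log_\omega w)\qquad(w\in\cE).
\end{equation}

\begin{lemma}\label{l:theta}
If $\zeta=e^{2\pi ir}\in\mu_M$, then
\[
\theta(r)=\Phi(\Tr_{F/K}y\{\zeta\}),\qquad\theta^\flat(r)=\Phi(\Tr_{F/K}y^\flat\{\zeta\}).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a character of $\Gal(K/\Q)$. It is even, so $\Omega\,\psi(\theta(r))$ is the value at $s=1$ of
\[
\sum_{j\ge1}a_jj^{-s}\sum_{a\in(\Z/M)^\times}\psi(a)\zeta^{aj}.
\]
Factor $j$ into its $S$-part and its prime-to-$S$ part. The value at $s=1$ becomes
\[
L_S(E,\psi^{-1},1)\sum_a\psi(a)\,\sigma_a(y\{\zeta\}).
\]
By Theorem~\ref{t:kato}(2), this is $\Omega\,\psi(\Phi(\Tr_{F/K}y\{\zeta\}))$. The proof for $\theta^\flat$ is the same.
\end{proof}

\subsection{Primes other than \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of \eqref{e:S}]
By Lemma~\ref{l:theta}, it is enough to show that
\begin{equation}\label{e:lattice}
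y(\Z_p\{\mu_M\})=\prod_{\ell\in S\setminus\{p\}}\Bigl(1,\frac{\nu_\ell}{\sP_\ell(\sigma_\ell)}\Bigr)\cdot y^\flat(\Z_p\{\mu_M\}),
\end{equation}
where the fractional ideals are now taken over $\Z_p[(\Z/M)^\times]$.

Decompose $\Z_p\{\mu_M\}$ as a tensor product over the prime power divisors of $M$. Let $\ev_\ell$ be evaluation on the factor at $\ell$. It commutes with $\pi_{\ell'}$ for $\ell'\ne\ell$. So $y$ is the composite of the equivariant maps $\ev_\ell\circ\sP_\ell(\pi_\ell)^{-1}$, and we apply those with $\ell\ne p$ first.

Let $\ell\ne p$ and $\ell^j\,\|\,M$. Let $V$ be the tensor product of the other factors, evaluated or not. Put $B=\cO_{\Q(\mu_{\ell^j})}\otimes\Z_p$. We claim that $\ev_\ell\circ\sP_\ell(\pi_\ell)^{-1}$ maps $\Z_p\{\mu_{\ell^j}\}\otimes V$ onto
\[
\bigl(1,\nu_\ell/\sP_\ell(\sigma_\ell)\bigr)\cdot(B\otimes V).
\]
This is clear if $j=0$. If $j\ge1$, write $\Z_p\{\mu_{\ell^j}\}=\mathfrak i\oplus\Z_p\{1\}$, where $\mathfrak i$ is the augmentation ideal. The operator $\pi_\ell$ is nilpotent on $\mathfrak i\otimes V$, so $\sP_\ell(\pi_\ell)$ is an automorphism of this module. Since $\ell$ is a unit in $\Z_p$, we have $\ev_\ell(\mathfrak i)=B$ and $\nu_\ell B=\Z_p$. The first summand therefore has image $B\otimes V$. The second has image
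\[
1\otimes\sP_\ell(\sigma_\ell)^{-1}V=\nu_\ell\,\sP_\ell(\sigma_\ell)^{-1}(B\otimes V).
\]
This proves the claim. Applying it to each $\ell\ne p$ in turn gives \eqref{e:lattice}.
\end{proof}

\subsection{The prime \texorpdfstring{$p$}{p}}

\begin{prop}\label{p:honda}
We have $\log_\omega\cE=\Tr_{F/K}\,y^\flat(\Z_p\{\mu_M\})$. Consequently $\langle z_K,\cE\rangle=\cS^\flat$.
\end{prop}

\begin{proof}
The second assertion follows from the first, by \eqref{e:explog} and Lemma~\ref{l:theta}.

Write $\sP=\sP_p$. Let $\mathcal W=\cO_{\Q(\mu_m)}\otimes\Z_p$, with Frobenius $\phi$. We regard $y^\flat$ as a map on $\mathcal W\otimes\Z_p\{\mu_{p^n}\}$, on which $\pi_p$ acts through $\phi$ on the first factor. This module is the sum of $\mathcal W\otimes\{1\}$ and $\mathcal W\otimes\mathfrak i$, where $\mathfrak i$ is the augmentation ideal.

Let $K'=K\cap\Q(\mu_m)$, and let $\cE'$ be the analogue of $\cE$ for $K'$. Let $\widehat E$ be the formal group of the minimal model over $\Z_p$, and let $\mathfrak m_K$ be the radical of $\cO_K\otimes\Z_p$. The extension $K/K'$ is totally ramified above $p$, so $\cE=\cE'+\widehat E(\mathfrak m_K)$. Since $[F:K]$ is prime to $p$, it suffices to prove
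\begin{align}
\log_\omega\cE'&=\sP(\phi)^{-1}\mathcal W',\quad\text{where }\mathcal W'=\cO_{K'}\otimes\Z_p,\label{e:unr}\\
\log_\omega\widehat E(\mathfrak m_K)&=\Tr_{F/K}\,y^\flat(\mathcal W\otimes\mathfrak i)\quad\text{if }n\ge1.\label{e:ram}
\end{align}

\emph{Proof of \eqref{e:unr}.} The logarithm identifies $\widehat E(p\mathcal W')$ with $p\mathcal W'$. The quotient $\cE'/\widehat E(p\mathcal W')$ is the $p$-part of the group of nonsingular points over $\mathcal W'/p$. For every reduction type, it is killed by
\[
p\sP(\phi)=p-a_p\phi+\varepsilon_p\phi^2.
\]
Its order equals that of $\mathcal W'/p\sP(\phi)\mathcal W'$, because the number of nonsingular points over $\F_{p^j}$ is $\prod_{\zeta^j=1}p\sP(\zeta)$. Hence $\log_\omega\cE'\subset\sP(\phi)^{-1}\mathcal W'$. By (H2) the logarithm is injective on $\cE'$, so both sides contain $p\mathcal W'$ with the same index.

\emph{Proof of \eqref{e:ram}.} Let $\lambda(X)$ be the logarithm of $\widehat E$. Honda's theorem \cite[Theorem 9]{Ho}, which includes the primes of bad reduction, gives
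\[
\lambda(X)-\frac{a_p}{p}\lambda(X^p)+\frac{\varepsilon_p}{p}\lambda(X^{p^2})\in\Z_p[[X]].
\]
Extend $\phi$ to $\mathcal W[1/p][[X]]$ by $\phi(1+X)=(1+X)^p$. Let $\cG$ act naturally on $\mathcal W$, and on $1+X$ through the cyclotomic character.

For $h\in X\mathcal W[[X]]$, we have $\phi^j(h)\equiv h^{p^j}\pmod p$. As $\lambda'$ has integral coefficients, it follows that $\lambda(\phi^jh)-\lambda(h^{p^j})\in p\mathcal W[[X]]$. We therefore obtain a $\cG$-equivariant homomorphism
\[
\mathcal L\colon\widehat E(X\mathcal W[[X]])\longrightarrow X\mathcal W[[X]],\qquad h\longmapsto\sP(\phi)\lambda(h).
\]
On the $j$th graded piece of the $X$-adic filtration, it is given by $\sP(p^j\phi)$. This is an automorphism of $\mathcal W$ for $j\ge2$. Hence
\[
\coker\mathcal L\cong\mathcal W(1)/(1-a_p\phi+\varepsilon_pp\phi^2).
\]

Let $\Delta_K\subset\cG$ be the unique lift of $\Gal(F/K)$ of order prime to $p$. We claim that $(\coker\mathcal L)^{\Delta_K}=0$. If not, then a constituent of the reduction modulo $p$ gives a character $\psi\colon\Gal(K/\Q)\to\overline\F_p^\times$. It is the product of the mod $p$ cyclotomic character and a character $\psi_m$ of $(\Z/m)^\times$ with $a_p\psi_m(p)=1$. In particular $p\nmid a_p$, so $\widehat E$ has height one. The restriction of $\psi$ to $G_{\Q_p}$ is then the character by which this group acts on $\widehat E[p]$. So $\widehat E[p]$ is rational over the completions of $K$ above $p$, contrary to (H2).

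Fix a primitive $p^n$th root of unity $\zeta$. For $g\in X\mathcal W[[X]]$, put
\[
\rho(g)=\sum_{j<n}a_{p^j}\,p^{-j}\,(\phi^jg)(\zeta-1).
\]
This equivariant map kills the multiples of $(1+X)^{p^n}-1$. For $w\in\mathcal W$, it sends $w((1+X)^a-1)$ to $y^\flat(w\otimes(\{\zeta^a\}-\{1\}))$. Its image is thus $y^\flat(\mathcal W\otimes\mathfrak i)$.

The series $\phi^j\lambda(h)$ vanishes at $\zeta-1$ for $j\ge n$, and $\sum_ja_{p^j}p^{-j}X^j=\sP(X)^{-1}$. It follows that
\[
\rho(\mathcal L(h))=\lambda(h(\zeta-1)).
\]
Every element of the radical of $\cO_F\otimes\Z_p$ has the form $h(\zeta-1)$. Taking $\Delta_K$-invariants is exact, and $\mathcal L$ is surjective on invariants by the claim. This proves \eqref{e:ram}.
\end{proof}

\section{Consequences}

\begin{proof}[Proof of Theorem~\ref{t:fitt}]
Equation \eqref{e:S} was proved in \S\ref{s:local}. Since $z_K=u\kappa$, Propositions~\ref{p:X0} and~\ref{p:honda} give
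\[
u\cdot\Fitt_RX_0=\cS^\flat\prod_\ell\Bigl(R+\frac{\nu_\ell}{P_\ell}J_\ell\Bigr).
\]
By Theorem~\ref{t:int} and Lemma~\ref{l:X0}, the left side is contained in $\Fitt_RX_p(K)$. Under (H3), the element $u$ is a unit and $X_0=X_p(K)$, so the inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:weak}]
The first assertion follows by comparing \eqref{e:S} with \eqref{e:F}. For the second, we show that $\nu_\ell J_\ell=\nu_\ell R$ unless $\ell$ is an exceptional divisor of $M$. We may assume that $\ell\mid M$ and $\ell\nmid N$, and work in a local factor of $R$ on which the two ideals differ. On this factor $\nu_\ell\ne0$ and $J_\ell$ is a proper ideal.

The first condition says that the corresponding character $\chi$ is unramified at $\ell$. The second then forces $\ell\equiv1\pmod p$, because $\nu_\ell$ is not a unit. It also forces $\Fr_\ell$ to be a scalar on $E[p]$. This scalar has square $\ell\equiv1$, so $\ell$ is exceptional.

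Finally, let $K=\Q(\mu_M)^+$ and let $\chi$ be any character of $G_M$. The module $X_p(K)$ surjects onto $\Hom(E(K),\Z_p)$, and hence onto a free $\Z[\chi]\otimes\Z_p$-module of rank $r_\chi$. Therefore $\Fitt X_p(K)\subset I_\chi^{r_\chi}\otimes\Z_p$, as in \cite[Proposition 3]{MT}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:strong}]
Take $M=p^{n+1}$ and $K=\Q_n$. A $p$-group acting on a nonzero finite $p$-group has nonzero fixed points. As $K/\Q$ is a $p$-extension unramified at the bad primes, the hypotheses over $\Q$ therefore imply (H2) and (H3). No exceptional prime divides $M$, so $\Fitt X_p(\Q_n)=\cS$ by Corollary~\ref{c:weak}.

The module $\cS$ is generated by the $\theta(1/p^j)$ for $0\le j\le n+1$. For $1\le j\le n$, relation \eqref{e:hecke} shows that $\theta(1/p^{j-1})$ is an $R$-linear combination of $\theta(1/p^j)$ and $\theta(1/p^{j+1})$. So $\cS$ is generated by $\theta(1/p^{n+1})=2\vartheta_n$ and $\theta(1/p^n)=2\nu\vartheta_{n-1}$.
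\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Some structure theorems for finite free resolutions}, Adv. Math. \textbf{12} (1974).

\bibitem{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v r--Selmer complexes}, arXiv:2509.13894.

\bibitem{BBDS} D.~Bullach, D.~Burns, A.~Daoud, and S.~Seo, \emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems}, arXiv:2111.14689.

\bibitem{BH} D.~Bullach and M.~Honnor, \emph{On the refined `Birch--Swinnerton-Dyer type' conjectures of Mazur and Tate}, arXiv:2511.07203.

\bibitem{BCS} A.~Burungale, F.~Castella, and C.~Skinner, \emph{Base change and Iwasawa main conjectures for $\mathrm{GL}_2$}, Int. Math. Res. Not. (2025).

\bibitem{Ce} K.~\v Cesnavi\v cius, \emph{The Manin constant in the semistable case}, Compos. Math. \textbf{154} (2018).

\bibitem{Cr} J.~Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge Univ. Press, 1997.

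\bibitem{DKS} S.~Dasgupta, M.~Kakde, and J.~Silliman, \emph{On the minus part of the equivariant Tamagawa number conjecture for an abelian CM extension of a totally real field}, preprint, 2023.

\bibitem{EPW} M.~Emerton, R.~Pollack, and T.~Weston, \emph{Explicit reciprocity laws and Iwasawa theory for modular forms}, arXiv:2210.02013.

\bibitem{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. \textbf{142} (2000).

\bibitem{Ho} T.~Honda, \emph{On the theory of commutative formal groups}, J. Math. Soc. Japan \textbf{22} (1970).

\bibitem{Kt1} T.~Kataoka, \emph{Equivariant Iwasawa theory for elliptic curves}, Math. Z. \textbf{298} (2021).

\bibitem{Kt2} T.~Kataoka, \emph{Stark systems and equivariant main conjectures}, Osaka J. Math. \textbf{59} (2022).

\bibitem{Ka} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

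\bibitem{KK} C.-H.~Kim and M.~Kurihara, \emph{On the refined conjectures on Fitting ideals of Selmer groups of elliptic curves with supersingular reduction}, Int. Math. Res. Not. (2021).

\bibitem{Ko} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003).

\bibitem{Ku} M.~Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002).

\bibitem{Ma} K.~Matsuno, \emph{Elliptic curves with large Tate--Shafarevich groups over a number field}, Math. Res. Lett. \textbf{16} (2009).

\bibitem{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987).

\bibitem{Ne} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem{Ota} K.~Ota, \emph{Kato's Euler system and the Mazur--Tate refined conjecture of BSD type}, Amer. J. Math. \textbf{140} (2018).

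\bibitem{Ot} R.~Otsuki, \emph{Construction of a homomorphism concerning Euler systems for an elliptic curve}, Tokyo J. Math. \textbf{32} (2009).

\bibitem{Ro} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984).

\bibitem{Ru} K.~Rubin, \emph{Euler systems}, Ann. of Math. Studies \textbf{147}, Princeton Univ. Press, 2000.

\bibitem{Se} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\end{thebibliography}

\end{document}
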